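\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\alt}{\operatorname{alt}}
\newcommand{\orb}{\operatorname{orb}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Large permutation groups have many conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a permutation group $G$ of degree $n$ whose alternating composition factors have bounded degree has at least $|G|^{c/(\log n)^5}$ conjugacy classes, and that it has exponentially many classes if and only if it has exponential order. An arbitrary permutation group of degree $n$ with $k$ conjugacy classes has order at most $2^{C(\log k)^2(\log n)^9}$. Both bounds are best possible apart from the powers of $\log n$.
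\end{abstract}

\maketitle

\section{Introduction}

Let $k(G)$ be the number of conjugacy classes of a finite group $G$. How small $k(G)$ can be in terms of $|G|$ is Problem 3 on Brauer's list \cite{Br}. Pyber \cite{P} proved that $k(G) \geq c \log|G|/(\log\log|G|)^8$, and the exponent $8$ was lowered to $7$ by Keller \cite{K} and to $3+\varepsilon$ by Baumeister, Mar\'oti and Tong-Viet \cite{BMT}. For nilpotent groups Jaikin-Zapirain \cite{J} obtained a bound slightly better than logarithmic. No general bound can be much stronger, since there are arbitrarily large groups of prime power order with $k(G) < (\log|G|)^3$ (see \cite{K}). Throughout the paper $\log$ is taken to base $2$.

For a permutation group $G$ of degree $n$, most of the work has been on upper bounds. The estimate $5^{n-1}$ of Kov\'acs and Robinson \cite{KR} was improved to $2^{n-1}$ by Liebeck and Pyber \cite{LP} and, for $n \geq 4$, to $5^{(n-1)/3}$ by Garonzi and Mar\'oti \cite{GM}. Exponential growth does occur, even among transitive groups, as Pyber's example $D_8 \wr C_{n/4}$ shows (see \cite{GM}). These results do not tell us \emph{which} permutation groups have many classes. For a given $G$ they leave $k(G)$ anywhere between roughly $\log|G|$ and $\min\{|G|, 5^{(n-1)/3}\}$.

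Lower bounds of the form $|G|^{\beta}$ are known under structural hypotheses. Sherman \cite{Sh} proved one for nilpotent groups of bounded class, Bertram \cite{Be} for solvable groups of bounded derived length, and Keller \cite{K} for solvable groups with trivial Frattini subgroup. None of these hypotheses need hold for a $2$-subgroup of $S_n$, which may have class $n/2$ and derived length $\log n$.

We show that, on a logarithmic scale, the trivial bound $k(G) \leq |G|$ is close to the truth for every permutation group without large alternating composition factors. Let $\alt(G)$ be the largest $m \geq 5$ such that $A_m$ is a composition factor of $G$, and put $\alt(G)=4$ if there is no such $m$.

\begin{thm}
\label{main}
There is an absolute constant $c>0$ with the following property. Let $G$ be a non-trivial permutation group of degree $n$, and put
$$d = \alt(G), \qquad \lambda = \log\Big(2+\frac{n}{\log|G|}\Big).$$
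Then
$$\log k(G) \geq \frac{c \log|G|}{\sqrt{d}\,(\log d)^4\, \lambda^5}.$$
If $G$ is solvable, then $\lambda^5$ may be replaced by $\lambda^4$.
\end{thm}

Note that $\lambda \leq 2 \log n$. In particular a solvable permutation group $G$ of degree $n$ has at least $|G|^{c'/(\log n)^4}$ conjugacy classes, for an absolute constant $c'>0$.

Theorem \ref{main} is best possible apart from the exponents of $\log d$ and $\lambda$. The direct product of $n/d$ copies of $S_d$ has bounded $\lambda$, and $\log|G|/\log k(G)$ has order of magnitude $\sqrt{d}\log d$. For a direct product of copies of $GL(r,2)$ with $r \geq 5$, each acting on $2^r-1$ points, we have $d=4$, and both $\lambda$ and $\log|G|/\log k(G)$ have order of magnitude $r$. So neither exponent can be less than $1$. We do not know whether both can be taken to be $1$.

The theorem yields a bound with no hypothesis on composition factors, and it carries over to linear groups.

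\begin{cor}
\label{all}
There is an absolute constant $C$ such that, for $n \geq 2$, every subgroup $G$ of $S_n$ and every finite subgroup $G$ of $GL(n,\mathbb{C})$ satisfies
\begin{enumerate}
\item $\log|G| \leq C \sqrt{d}\,(\log d)^4 (\log n)^5 \log k(G)$, where $d = \alt(G)$; and
\item $\log|G| \leq C (\log k(G))^2 (\log n)^9$.
\end{enumerate}
\end{cor}

The exponent $2$ in (2) cannot be lowered, because $\log k(S_n)$ has order of magnitude $\sqrt{n}$. By (2), the groups in a family of permutation groups have quasi-polynomially many classes if and only if they have quasi-polynomial order. The bounds say nothing about regular permutation groups, so they do not improve the known estimates for abstract groups.

At the other end of the range, $\lambda$ is bounded as soon as $|G|$ is exponential in $n$. For bounded $\alt(G)$ this determines when the exponential growth allowed by \cite{KR}, \cite{LP} and \cite{GM} takes place.

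\begin{cor}
\label{exponential}
For every $d \geq 4$ and $\alpha>0$ there is a $\beta>0$ such that every permutation group $G$ of degree $n$ with $\alt(G) \leq d$ and $|G| \geq 2^{\alpha n}$ satisfies $k(G) \geq |G|^{\beta}$. Thus permutation groups with bounded $\alt(G)$ have exponentially many conjugacy classes if and only if they have exponential order.
\end{cor}

The main difficulty is the case of $p$-groups. The closest earlier result is the theorem of Babai and Pyber \cite{BP} that a permutation group with bounded $\alt(G)$ has exponentially many orbits on the power set, that is, on the full permutation module over $\F_2$. For $p$-groups we prove an analogue for every quotient of a permutation module over $\F_p$, however small (Theorem \ref{orbits}). The proof follows the length of a random vector along a composition series. Each change in the length forces an orbit to split, and concentration of measure shows that the changes are small on average, and therefore numerous. In Section \ref{sectionsolvable} we combine this with Keller's theorem to treat solvable groups. Sections \ref{sectionalternating} and \ref{sectionmain} deal with non-abelian composition factors. They build on the counting arguments of \cite{P} and \cite{BMT}, and they depend on the classification of finite simple groups.

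\section{Preliminaries}

We write $x \ll y$ or $y \gg x$ if $x \leq Cy$ for an absolute constant $C$. The number of orbits of a group $G$ on a set $V$ is denoted by $\orb(G,V)$. Probabilities and expectations refer to the uniform distribution. We use the inequality $k(G/N) \leq k(G)$ without comment.

\begin{lem}
\label{ineq}
Let $H$ be a subgroup and $N$ a normal subgroup of a finite group $G$. Then
\begin{enumerate}
\item $k(H) \leq |G:H| \cdot k(G)$;
\item $\orb(G,\mathrm{Irr}(N)) \leq k(G)$; and
\item if $G$ is solvable, then $\log|G:\Phi(G)| \ll \log k(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) see \cite{Ga}. Clifford's theorem gives (2). Statement (3) is \cite[Theorem B]{K} applied to $G/\Phi(G)$.
\end{proof}

For a non-abelian finite simple group $T$ let $k^*(T)$ be the number of orbits of $\mathrm{Aut}(T)$ on $T$. We have $k^*(T) \geq 4$, since $|T|$ has at least three prime divisors. The counting in the next lemma goes back to \cite{P}; see also \cite[Section 2]{BMT}.

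\begin{lem}
\label{socle}
Let $G$ be a finite group with $\alt(G) \leq d$. Suppose that $T_1 \times \cdots \times T_t$ is a normal subgroup of $G$, where the $T_j$ are non-abelian simple groups, and let $X \leq S_t$ be the group induced by $G$ on the factors. Then
\begin{enumerate}
\item $|X| \leq d^t$;
\item $\prod_{j} k^*(T_j) \leq d^t k(G)$;
\item $t \ll d \log k(G)$; and
\item $k^*(T_j) \leq k(G)$ for every $j$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $t \geq 1$. As $X$ is a quotient of $G$, we have $\alt(X) \leq d$. Hence $|X| \leq d!^{(t-1)/(d-1)} \leq d^t$ by \cite[Corollary 1.5]{Ma}.

Define the type of an element $(x_1,\ldots,x_t)$ to be the list of the $\mathrm{Aut}(T_j)$-orbits of the $x_j$. The kernel of $G \to X$ preserves types, so a class of $G$ contains elements of at most $|X|$ types. This gives (2).

The supports of conjugate elements lie in one $X$-orbit. By \cite[Theorem 1]{BP}, the group $X$ has at least $2^{c_1t/d}$ orbits on the subsets of $\{1,\ldots,t\}$, where $c_1>0$ is absolute. This gives (3). Finally, two non-trivial elements of $T_j$ which are conjugate in $G$ are conjugate in $N_G(T_j)$, which gives (4).
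\end{proof}

Let $\mu(G)$ be the least degree of a faithful permutation representation of $G$, and let $R(G)$ be the solvable radical of $G$.

\begin{lem}
\label{simple}
The following hold.
\begin{enumerate}
\item $\log k^*(A_m) \gg \sqrt{m}$ for $m \geq 5$.
\item If $T$ is a sporadic simple group or a simple group of Lie type, then $\log k^*(T) \gg \sqrt{\log|T|}$ and $\log \mu(T) \gg \sqrt{\log|T|}$.
\item If $G \leq S_n$ and $T_1,\ldots,T_t$ are the simple direct factors of the socle of $G/R(G)$, then $\sum_j \mu(T_j) \leq n$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) and (2) we may ignore finitely many groups. For $m \geq 7$ we have $k^*(A_m) \geq k(S_m)/4$, so (1) follows from the growth of the partition function.

Let $T$ be of Lie type, with untwisted rank $r$ and field parameter $q$ (with the usual conventions for the Suzuki and Ree groups). Then $\log|T| \ll r^2 \log q$ and $|\mathrm{Out}(T)| \ll r \log q$. The corresponding simply connected group has at least $q^r$ classes \cite[Theorem 3.1]{FG}, and its center has order at most $r+1$. So $k^*(T) \gg q^r/(r^2 \log q)$. Also $\mu(T) \gg q^r$, by the bounds of \cite{LS} on character degrees. Thus both $\log k^*(T)$ and $\log\mu(T)$ are $\gg r \log q$, and (2) follows.

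By \cite{KP} we have $\mu(G/N) \leq \mu(G)$ whenever $G/N$ has no non-trivial abelian normal subgroup. By \cite{EP} the function $\mu$ is additive on direct products of simple groups. These two facts give (3).
\end{proof}

The following standard application of the Frattini argument lets us discard composition factors.

\begin{lem}
\label{frattini}
Let $\mathcal{T}$ be a class of non-abelian simple groups. Every finite group $G$ has a subgroup $H$ such that
\begin{enumerate}
\item each non-abelian composition factor of $H$ is a composition factor of $G$ which is not in $\mathcal{T}$; and
\item $|G:H|$ is at most the product of the orders of the composition factors of $G$ which lie in $\mathcal{T}$, counted with multiplicity.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $|G|$. Let $N$ be a minimal normal subgroup and let $L/N$ be a subgroup of the required kind for $G/N$. If the composition factors of $N$ are not in $\mathcal{T}$, take $H=L$. Otherwise take $H = N_L(Q)$, where $Q$ is a Sylow $2$-subgroup of $N$. Then $L = HN$, so $|L:H| \leq |N|$, and $H \cap N$ is solvable by the Feit--Thompson theorem.
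\end{proof}

The last lemma of this section is an isoperimetric inequality. What matters later is that its right-hand side is linear in $\beta$.

\begin{lem}
\label{iso}
Let $p$ be a prime and $1 \leq s \leq D$. Let $f : \F_p^s \to [0,\infty)$ be a function which changes by at most $2$ when one coordinate is changed. Suppose that $\beta = \Pr(f>0)$ is at most $1-1/p$. Then $\E f \leq 3 \beta \sqrt{D \log p}$.
\end{lem}

\begin{proof}
Suppose first that $\beta \leq 1/2$. Let $x$ be random, and let $x^{(i)}$ be obtained from $x$ by resampling the $i$-th coordinate. Then $f(x) = f(x^{(i)}) = 0$ outside an event of probability at most $2\beta$. So the Efron--Stein inequality \cite[Theorem 3.1]{BLM} gives
$$\Var f \leq \frac{1}{2} \sum_{i=1}^s \E\big(f(x)-f(x^{(i)})\big)^2 \leq 4D\beta.$$
By the Cauchy--Schwarz inequality, $(\E f)^2 \leq \beta\, \E(f^2) = \beta \Var f + \beta (\E f)^2$. Hence $(\E f)^2 \leq 2\beta \Var f \leq 8D\beta^2$.

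Now suppose that $\beta > 1/2$. The bounded differences inequality \cite[Theorem 6.2]{BLM} gives $\Pr(f \leq \E f - u) \leq e^{-u^2/(2D)}$ for $u>0$. Taking $u = \E f$ and using $\Pr(f=0) \geq 1/p$, we get $(\E f)^2 \leq 2D \ln p \leq 8 D\beta^2 \log p$.
\end{proof}

\section{Orbits of $p$-groups}
\label{sectionorbits}

This section contains the main step of the paper.

\begin{thm}
\label{orbits}
Let $P$ be a finite $p$-group and let $V$ be an $\F_pP$-module of dimension $b \geq 1$. Suppose that $V$ is spanned by a $P$-invariant set $\Omega$ of $n$ vectors, and put $\eta = 3 + \log_p(n/b)$. Then
$$\orb(P,V) \geq 2^{b/(144 \eta^3)}.$$
\end{thm}

We keep the notation of the theorem throughout the section. For $v \in V$ let $\ell(v)$ be the least number of elements of $\Omega$ of which $v$ is a linear combination. The function $\ell$ is constant on $P$-orbits, and it changes by at most $1$ when a scalar multiple of an element of $\Omega$ is added to its argument.

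\begin{lem}
\label{length}
We have $\E \ell \geq b/(2\eta)$.
\end{lem}

\begin{proof}
Put $x = p^{-\eta} = b/(p^3n)$. Summing over all families of coefficients indexed by $\Omega$, we get
$$\sum_{v \in V} x^{\ell(v)} \leq (1+(p-1)x)^n \leq e^{b/p^2} \leq p^{b/2}.$$
By Jensen's inequality, $p^{-\eta \E \ell} \leq \E (x^{\ell}) \leq p^{-b/2}$.
\end{proof}

The following terminology applies to any action of a $p$-group $P$ on a finite set. For each orbit fix a maximal chain of subgroups from a point stabilizer to $P$. All indices in the chain equal $p$, so it defines nested systems of imprimitivity with parts of sizes $1,p,p^2,\ldots$, ending with the orbit itself. By a \emph{block} we mean a part of one of these systems. Two blocks are disjoint or nested. A block with more than one point is the union of $p$ blocks of the next smaller size, which we call its \emph{children}. Its stabilizer induces a group of order $p$ on the children.

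We next pass to a subgroup of small index for which $V$ has a filtration with small factors.

\begin{lem}
\label{split}
For every real $D \geq 1$ there exist a subgroup $H$ of $P$ with $|P:H| \leq p^{\eta b/D}$ and a chain of $H$-submodules
$$0 = V_0 \leq V_1 \leq \cdots \leq V_t = V$$
such that each $V_i$ is spanned by a subset of $\Omega$ and $\dim(V_i/V_{i-1}) \leq D$.
\end{lem}

\begin{proof}
Order $\Omega$ so that every block is an interval. Let $I$ consist of those elements of $\Omega$ which are not in the span of their predecessors. Then $|I| = b$. Call a block \emph{heavy} if it contains more than $D$ elements of $I$. A block containing a heavy block is heavy, and no singleton is heavy.

Distinct blocks of the same size are disjoint. So the number of heavy blocks of size $p^i$ is at most $\min\{b/D, n/p^i\}$, and it is zero if $p^i \leq D$. There are at most $1+\log_p(n/b)$ values of $i$ with $D < p^i \leq Dn/b$, and the sum of $n/p^i$ over all $i$ with $p^i > Dn/b$ is less than $2b/D$. Hence there are at most $\eta b/D$ heavy blocks.

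Let $H$ be the subgroup stabilizing every child of every heavy block. We can reach $H$ from $P$ by treating the heavy blocks one at a time, in order of decreasing size. When a heavy block is treated it is already stabilized, because it is an orbit or a child of a heavy block. Stabilizing its children therefore costs an index of at most $p$. Thus $|P:H| \leq p^{\eta b/D}$.

The maximal non-heavy blocks partition $\Omega$ into intervals $\Omega_1,\ldots,\Omega_t$, which we list in order. Each is an orbit or a child of a heavy block, and so is $H$-invariant. Let $V_i$ be the span of $\Omega_1 \cup \cdots \cup \Omega_i$. Then $\dim(V_i/V_{i-1}) = |\Omega_i \cap I| \leq D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orbits}]
Apply Lemma \ref{split} with $D = 144 \eta^4 \log p$, and refine the resulting chain to a composition series
$$0 = W_0 < W_1 < \cdots < W_b = V$$
of the $H$-module $V$. Its factors have dimension $1$, since $H$ is a $p$-group. Define
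$$\ell_j(v) = \min_{w \in W_j} \ell(v+w) \quad (0 \leq j \leq b), \qquad f_j = \ell_{j-1} - \ell_j \quad (1 \leq j \leq b).$$
The function $\ell_j$ is $H$-invariant and constant on the cosets of $W_j$. It changes by at most $1$ when a multiple of an element of $\Omega$ is added to its argument. We have $f_j \geq 0$, and $f_1 + \cdots + f_b = \ell$ because $\ell_0 = \ell$ and $\ell_b = 0$. Put $\beta_j = \Pr(f_j>0)$.

We first show that
\begin{equation}
\label{eq1}
\log_p \orb(H,V) \geq \beta_1 + \cdots + \beta_b.
\end{equation}
Let $v \in V$ and let $a_j$ be the length of the $H$-orbit of $v+W_j$ in $V/W_j$. The stabilizer of $v+W_j$ permutes the $p$ cosets of $W_{j-1}$ contained in $v+W_j$, either trivially or transitively. Accordingly $a_{j-1} = a_j$ or $a_{j-1} = pa_j$. In the transitive case $\ell_{j-1}$ is constant on $v+W_j$, so $f_j(v) = 0$. Let $B(v)$ be the number of $j$ with $f_j(v)>0$. Since $a_b=1$, we obtain $|v^H| = a_0 \leq p^{b-B(v)}$. Therefore
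$$\orb(H,V) = \sum_{v \in V} \frac{1}{|v^H|} \geq \E (p^{B}) \geq p^{\E B},$$
and this is \eqref{eq1}.

Next we show that
\begin{equation}
\label{eq2}
\E f_j \leq 3 \beta_j \sqrt{D \log p} \qquad (1 \leq j \leq b).
\end{equation}
Choose $i$ with $V_{i-1} \leq W_{j-1} < W_j \leq V_i$. There are $\omega_1,\ldots,\omega_s \in \Omega$ which form a basis of $V_i$ modulo $W_{j-1}$, and $1 \leq s \leq D$. Fix $v \in V$ and consider the function
$$f(x_1,\ldots,x_s) = f_j(v + x_1\omega_1 + \cdots + x_s\omega_s)$$
on $\F_p^s$. It changes by at most $2$ when one coordinate is changed. Since $f_j$ is constant on the cosets of $W_{j-1}$, the distribution of $f$ is that of $f_j$ on $v+V_i$. Every coset of $W_j$ contains a coset of $W_{j-1}$ on which $f_j$ vanishes, namely one on which $\ell_{j-1}$ is least. So $\Pr(f=0) \geq 1/p$, and Lemma \ref{iso} gives $\E f \leq 3 \Pr(f>0) \sqrt{D \log p}$. Averaging over $v$ proves \eqref{eq2}.

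Summing \eqref{eq2} over $j$ and using Lemma \ref{length}, we find that
$$\beta_1 + \cdots + \beta_b \geq \frac{b}{6\eta\sqrt{D \log p}} = \frac{b}{72 \eta^3 \log p}.$$
Each $P$-orbit is a union of at most $|P:H|$ orbits of $H$. Hence, by \eqref{eq1},
$$\log_p \orb(P,V) \geq \frac{b}{72 \eta^3 \log p} - \frac{\eta b}{D} = \frac{b}{144 \eta^3 \log p},$$
as required.
\end{proof}

\section{Solvable groups}
\label{sectionsolvable}

It is convenient to state our estimates with a free parameter $h$, since in this form they behave well on passing to subgroups. At the end we will take $h$ to be of the order of $\lambda$.

\begin{lem}
\label{nilpotent}
Let $G$ be a nilpotent permutation group of degree $n$. For every real $h \geq 1$ we have
$$\log|G| \leq 36000\, h^4 \log k(G) + 3n/2^h.$$
\end{lem}

\begin{proof}
Suppose first that $G$ is a $p$-group, and define blocks as in Section \ref{sectionorbits}. Let $N_i$ be the normal subgroup of $G$ stabilizing every block of size at least $p^i$. Then $1 = N_0 \leq N_1 \leq \cdots$, and $N_i = G$ for large $i$.

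Let $i \geq 1$ and let $\Delta$ be a block of size $p^i$. The kernel of the action of $N_i$ on the children of $\Delta$ is the kernel of a homomorphism $\varphi_\Delta : N_i \to \F_p$, possibly zero, which is unique up to a non-zero scalar. The intersection of these kernels is $N_{i-1}$. So $N_i/N_{i-1}$ is elementary abelian, say of order $p^{b_i}$, and the $\varphi_\Delta$ span the $G$-module $U_i = \mathrm{Hom}(N_i/N_{i-1},\F_p)$.

The stabilizer of $\Delta$ is a $p$-group preserving $\F_p\varphi_\Delta$, so it fixes $\varphi_\Delta$. We may therefore scale the $\varphi_\Delta$ so that they form a $G$-invariant set. This set has at most $n/p^i$ elements, and in particular $b_i \leq n/p^i$. As a $G$-set, $U_i$ is isomorphic to $\mathrm{Irr}(N_i/N_{i-1})$, so $\orb(G,U_i) \leq k(G)$ by (2) of Lemma \ref{ineq}.

We split the sum $\log|G| = \sum_{i \geq 1} b_i \log p$ into two parts. If $b_i > n/4^h$, then $p^i < 4^h$, so there are at most $2h/\log p$ such indices $i$. For each of them Theorem \ref{orbits} applies to $U_i$ with $\eta \leq 3+2h \leq 5h$, and gives $b_i \leq 144(5h)^3 \log k(G)$. These indices contribute at most $36000\, h^4 \log k(G)$.

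For each of the other indices, $b_i \leq \min\{n/4^h, n/p^i\} \leq n/(2^h p^{i/2})$. Together they contribute at most
$$\frac{n}{2^h} \cdot \frac{\log p}{\sqrt{p}-1} \leq \frac{3n}{2^h}.$$
This proves the lemma for $p$-groups.

In general $G$ is the direct product of its Sylow subgroups $G_p$. An orbit $\Gamma$ of $G$ is the Cartesian product of transitive $G_p$-sets, one for each $p$, and the sizes of the non-trivial ones add up to at most $|\Gamma|$. Hence the groups $G_p$ have faithful permutation representations of degrees $n_p$ with $\sum_p n_p \leq n$. Since $k(G) = \prod_p k(G_p)$, the result follows by adding the inequalities for the $G_p$.
\end{proof}

\begin{thm}
\label{solvable}
Let $G$ be a solvable permutation group of degree $n$. For every real $h \geq 1$ we have
$$\log|G| \ll h^4 \log k(G) + n/2^h.$$
\end{thm}

\begin{proof}
By (3) and (1) of Lemma \ref{ineq}, both $\log|G:\Phi(G)|$ and $\log k(\Phi(G))$ are $\ll \log k(G)$. Now apply Lemma \ref{nilpotent} to the nilpotent group $\Phi(G)$.
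\end{proof}

\section{Alternating composition factors}
\label{sectionalternating}

Here we show that the large alternating composition factors of any finite group can be removed by passing to a subgroup whose index is controlled by the number of conjugacy classes. Put $F(d) = \sqrt{d}\,(\log d)^4$.

\begin{thm}
\label{alternating}
There is an absolute constant $d_0 \geq 4$ such that, for every integer $d \geq 4$, every finite group $G$ with $\alt(G) \leq d$ has a subgroup $H$ with
$$\alt(H) \leq d_0 \qquad \text{and} \qquad |G:H| \cdot k(G) \leq k(G)^{F(d)}.$$
\end{thm}

\begin{proof}
Write $k = k(G)$. By (1) of Lemma \ref{simple} there is an integer $M = M(d) \geq 4$ with $M \ll (\log d)^2$ such that $k^*(A_m) \geq d^2$ for all $m > M$. Let $w$ be the sum of $\log|T|$ over the composition factors $T$ of $G$, counted with multiplicity, which are alternating of degree greater than $M$. We claim that
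\begin{equation}
\label{eq3}
w \ll \sqrt{d}\,(\log d)^2 \log k.
\end{equation}

Put $G_1 = G/R(G)$. Given $G_i$, let $t_i$ be the number of simple direct factors of its socle, let $X_i \leq S_{t_i}$ be the group it induces on them, and put $G_{i+1} = X_i/R(X_i)$. All these groups are quotients of $G$. Outer automorphism groups of simple groups are solvable, so the kernel of $G_i \to X_i$ is solvable modulo the socle of $G_i$. Hence, for every $j$, the non-abelian composition factors of $G$ are the simple factors of the socles of $G_1,\ldots,G_j$ together with the non-abelian composition factors of $X_j$.

Fix $i$, and let $A_{m_1},\ldots,A_{m_s}$ be the simple factors of the socle of $G_i$ which are alternating of degree greater than $M$. Their product is normal in $G_i$. By (2) of Lemma \ref{socle} and the choice of $M$,
$$k \geq \prod_{r=1}^s \frac{k^*(A_{m_r})}{d} \geq \prod_{r=1}^s k^*(A_{m_r})^{1/2}.$$
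So $\sum_r \sqrt{m_r} \ll \log k$ by (1) of Lemma \ref{simple}. As $m_r \leq d$, the contribution of these factors to $w$ is at most $\sum_r m_r \log m_r \ll \sqrt{d}\,\log d \, \log k$.

The order of a non-abelian simple group is divisible by $4$. Thus $4^{t_{i+1}}$ divides $|X_i|$ and hence $t_i!$, which gives $t_{i+1} \leq t_i/2$. Also $t_1 \ll d \log k$ by (3) of Lemma \ref{socle}. For $j = 1 + \lceil \log d \rceil$ we therefore have $t_j \ll \log k$, and so $\log|X_j| \ll \log d \, \log k$ by (1) of Lemma \ref{socle}. Adding this to the contributions of the first $j$ socles proves \eqref{eq3}.

By \eqref{eq3} and Lemma \ref{frattini} there is a subgroup $L$ of $G$ with $\alt(L) \leq M$ such that $K = |G:L| \cdot k$ satisfies
$$\log K \leq C_1 \sqrt{d}\,(\log d)^2 \log k,$$
where $C_1$ is absolute. Note that $k(L) \leq K$ by (1) of Lemma \ref{ineq}. For large $d$ we have $F(M) \ll \log d\, (\log\log d)^4$. So we can choose $d_0 \geq 4$ such that $M<d$ and $C_1(1+F(M)) \leq (\log d)^2$ whenever $d>d_0$.

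We finish by induction on $d$. If $d \leq d_0$, take $H=G$. If $d>d_0$, the inductive hypothesis for $L$ gives a subgroup $H$ with $\alt(H) \leq d_0$ and $|L:H| \leq k(L)^{F(M)} \leq K^{F(M)}$. Then
$$|G:H| \cdot k = K \cdot |L:H| \leq K^{1+F(M)} \leq k^{F(d)}. \qedhere$$
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{sectionmain}

It remains to pass from solvable groups to the groups produced by Theorem \ref{alternating}. Since $d_0$ is absolute, the implied constants below may depend on it.

\begin{lem}
\label{bounded}
Let $G$ be a permutation group of degree $n$ with $\alt(G) \leq d_0$. For every real $h \geq 1$ we have
$$\log|G| \ll h^5 \log k(G) + n/2^h.$$
\end{lem}

\begin{proof}
Write $k = k(G)$. Let $T_1,\ldots,T_t$ be the simple direct factors of the socle of $G/R(G)$, and let $X$ be the group induced on them. By (3) of Lemma \ref{socle} we have $t \ll \log k$. Parts (1) and (2) of that lemma then give
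$$\log|X| \ll \log k \qquad \text{and} \qquad \sum_j \log k^*(T_j) \ll \log k.$$

Only finitely many alternating groups can occur, so the estimates in (2) of Lemma \ref{simple} hold for every $T_j$. If $\mu(T_j) \leq 16^h$, they give
$$\log|T_j| \ll \log\mu(T_j) \cdot \log k^*(T_j) \ll h \log k^*(T_j).$$
If $\mu(T_j) > 16^h$, they give
$$\log|T_j| \ll (\log\mu(T_j))^2 \ll \mu(T_j)^{1/2} \leq \mu(T_j)/4^h.$$

Let $w$ be the sum of $\log|T|$ over all non-abelian composition factors $T$ of $G$, counted with multiplicity. As in the proof of Theorem \ref{alternating}, these are the $T_j$ and the non-abelian composition factors of $X$. By (3) of Lemma \ref{simple} we conclude that
$$w \leq \log|X| + \sum_j \log|T_j| \ll h \log k + n/4^h.$$
By Lemma \ref{frattini}, $G$ has a solvable subgroup $S$ with $\log|G:S| \leq w$. Then $\log k(S) \leq w + \log k$ by (1) of Lemma \ref{ineq}. Theorem \ref{solvable} now gives
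$$\log|G| \leq w + \log|S| \ll h^4(w + \log k) + n/2^h \ll h^5 \log k + n/2^h,$$
where in the last step we used $h^4 \ll 2^h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $H$ be the subgroup of $G$ given by Theorem \ref{alternating}. Both $\log|G:H|$ and $\log k(H)$ are at most $F(d) \log k(G)$, the latter by (1) of Lemma \ref{ineq}. Applying Lemma \ref{bounded} to $H$, we obtain an absolute constant $C_2 \geq 1$ such that
$$\log|G| \leq C_2 F(d)\, h^5 \log k(G) + C_2\, n/2^h$$
for all $h \geq 1$. Take
$$h = \log\Big(2 + \frac{2C_2 n}{\log|G|}\Big).$$
Then $C_2 n/2^h \leq \frac{1}{2}\log|G|$ and $1 \leq h \leq \lambda + \log(2C_2) \ll \lambda$. Hence
$$\log|G| \ll F(d)\, \lambda^5 \log k(G).$$
If $G$ is solvable, the same argument applied to Theorem \ref{solvable} gives $\log|G| \ll \lambda^4 \log k(G)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{all}]
Both statements are trivial for $G=1$. Let $1 \neq G \leq S_n$. Statement (1) follows from Theorem \ref{main}, because $\lambda \leq 2\log n$. To deduce (2), it is enough to check that $\log d \ll \log n$ and $\sqrt{d} \ll \log k(G)$. The first is clear, and so is the second when $d=4$. If $d \geq 5$, then some quotient of $G$ has a minimal normal subgroup which is a direct power of $A_d$. So $\log k(G) \geq \log k^*(A_d) \gg \sqrt{d}$, by (4) of Lemma \ref{socle} and (1) of Lemma \ref{simple}.

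Now let $G$ be a finite subgroup of $GL(n,\mathbb{C})$. By a theorem of Nikolov and Pyber \cite{NP}, there is an abelian normal subgroup $A$ of $G$ such that $G/A$ is a permutation group of degree $\ll n^2$. By (1) of Lemma \ref{ineq} we have $|A| = k(A) \leq |G:A| \cdot k(G)$, so
$$\log|G| \leq 2\log|G/A| + \log k(G).$$
Since $k(G/A) \leq k(G)$ and $\alt(G/A) \leq \alt(G)$, both statements follow from the case of permutation groups.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exponential}]
If $|G| \geq 2^{\alpha n}$, then $\lambda \leq \log(2+1/\alpha)$, and Theorem \ref{main} gives $k(G) \geq |G|^{\beta}$ with $\beta = c/\big(F(d) (\log(2+1/\alpha))^5\big)$. The converse follows from $k(G) \leq |G|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} L. Babai and L. Pyber, Permutation groups without exponentially many orbits on the power set, \emph{J. Combin. Theory Ser. A} \textbf{66} (1994), 160--168.

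\bibitem{BMT} B. Baumeister, A. Mar\'oti and H. P. Tong-Viet, Finite groups have more conjugacy classes, \emph{Forum Math.} \textbf{29} (2017), 259--275.

\bibitem{Be} E. A. Bertram, Lower bounds for the number of conjugacy classes in finite solvable groups, \emph{Israel J. Math.} \textbf{75} (1991), 243--255.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration inequalities}, Oxford University Press, Oxford, 2013.

\bibitem{Br} R. Brauer, Representations of finite groups, in \emph{Lectures on Modern Mathematics}, Vol. I, Wiley, New York, 1963, 133--175.

\bibitem{EP} D. Easdown and C. E. Praeger, On minimal faithful permutation representations of finite groups, \emph{Bull. Austral. Math. Soc.} \textbf{38} (1988), 207--220.

\bibitem{FG} J. Fulman and R. Guralnick, Bounds on the number and sizes of conjugacy classes in finite Chevalley groups with applications to derangements, \emph{Trans. Amer. Math. Soc.} \textbf{364} (2012), 3023--3070.

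\bibitem{Ga} P. X. Gallagher, The number of conjugacy classes in a finite group, \emph{Math. Z.} \textbf{118} (1970), 175--179.

\bibitem{GM} M. Garonzi and A. Mar\'oti, On the number of conjugacy classes of a permutation group, \emph{J. Combin. Theory Ser. A} \textbf{133} (2015), 251--260.

\bibitem{J} A. Jaikin-Zapirain, On the number of conjugacy classes of finite nilpotent groups, \emph{Adv. Math.} \textbf{227} (2011), 1129--1143.

\bibitem{K} T. M. Keller, Finite groups have even more conjugacy classes, \emph{Israel J. Math.} \textbf{181} (2011), 433--444.

\bibitem{KP} L. G. Kov\'acs and C. E. Praeger, On minimal faithful permutation representations of finite groups, \emph{Bull. Austral. Math. Soc.} \textbf{62} (2000), 311--317.

\bibitem{KR} L. G. Kov\'acs and G. R. Robinson, On the number of conjugacy classes of a finite group, \emph{J. Algebra} \textbf{160} (1993), 441--460.

\bibitem{LS} V. Landazuri and G. M. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, \emph{J. Algebra} \textbf{32} (1974), 418--443.

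\bibitem{LP} M. W. Liebeck and L. Pyber, Upper bounds for the number of conjugacy classes of a finite group, \emph{J. Algebra} \textbf{198} (1997), 538--562.

\bibitem{Ma} A. Mar\'oti, On the orders of primitive groups, \emph{J. Algebra} \textbf{258} (2002), 631--640.

\bibitem{NP} N. Nikolov and L. Pyber, Product decompositions of quasirandom groups and a Jordan type theorem, \emph{J. Eur. Math. Soc.} \textbf{13} (2011), 1063--1077.

\bibitem{P} L. Pyber, Finite groups have many conjugacy classes, \emph{J. London Math. Soc. (2)} \textbf{46} (1992), 239--249.

\bibitem{Sh} G. J. Sherman, A lower bound for the number of conjugacy classes in a finite nilpotent group, \emph{Pacific J. Math.} \textbf{80} (1979), 253--254.

\end{thebibliography}

\end{document}
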